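\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\cCP}{\mathcal{P}^\infty}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\Bx}{{\mathbf x}}
\newcommand{\By}{{\mathbf y}}
\newcommand{\bu}{\bullet}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{On the H.-Q. Li gradient bound\\ for the Heisenberg heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The heat semigroup of the Heisenberg group satisfies the gradient bound
  $|\nabla P_tf|\leq C\,P_t(|\nabla f|)$, discovered by H.-Q. Li. Earlier
  proofs go through sharp asymptotics of the heat kernel, or through a Li-Yau
  inequality and Gaussian bounds. We give a short proof which needs none of
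  these and makes no use of the Carnot-Carath\'eodory distance. After
  averaging over the circles around the vertical axis, two one-dimensional
  integrations by parts reduce the question to a compact set. The three
  properties of the kernel that they require are read off the L\'evy-Gaveau
  formula.
\end{abstract}

{\small\noindent\textbf{Keywords:} Heisenberg group ; heat kernel ; gradient
bounds ; L\'evy area\\\textbf{AMS-MSC:} 22E30 ; 35K08 ; 60J60}

{\footnotesize\tableofcontents}

\section{Introduction}

When the gradient commutes with a diffusion semigroup up to a constant, the
heat kernel measures inherit much of the behavior of Gaussian measures. In its
strongest form, with the first power of the gradient, such a commutation
yields logarithmic Sobolev inequalities and isoperimetric inequalities of
Cheeger and Bobkov type, see \cite[Section 6]{BBBC}.

\subsection*{The Riemannian case}

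On $\R^n$, the identity $\nabla P_tf=P_t\nabla f$ gives at once
$|\nabla P_tf|\leq P_t(|\nabla f|)$. On a complete Riemannian manifold, the
bound $|\nabla P_tf|\leq e^{-\rho t}P_t(|\nabla f|)$ holds exactly when the
Ricci curvature is at least $\rho$, see \cite{vRS}. It can therefore be
checked by a local computation. No such criterion applies to the Heisenberg
group, where the best constant does not tend to $1$ as $t\to0$, see \cite{DM}.

\subsection*{The Heisenberg group}

On $\He=\R^3$, let
$$
X=\partial_x-\frac y2\,\partial_z,\qquad
Y=\partial_y+\frac x2\,\partial_z,\qquad
Z=[X,Y]=\partial_z .
$$
We write $\nabla f=(Xf,Yf)$ and $P_t=e^{t(X^2+Y^2)}$, and we denote by
$\cCP(\He)$ the space of smooth real functions which grow at most
polynomially, together with all their derivatives. The H.-Q. Li inequality
\cite{Li} asserts that, for some finite constant $C_1$,
\begin{equation}\label{HQLi}
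  \forall f\in\cCP(\He),~\forall t\geq0,\quad
  |\nabla P_tf|\leq C_1\,P_t(|\nabla f|).
\end{equation}
By Jensen's inequality, it contains the bounds
$|\nabla P_tf|^p\leq C_pP_t(|\nabla f|^p)$ for $p>1$, obtained earlier by
Driver and Melcher \cite{DM}.

Li's proof rests on sharp two-sided estimates of the heat kernel, which come
from the asymptotic analysis of an oscillatory integral, see \cite{BGG}.
Bakry, Baudoin, Bonnefont and Chafa\"\i\ \cite{BBBC} gave two shorter proofs,
one through a Cheeger type inequality in geodesic polar coordinates and one
through a complex commutation. Both still use the sharp estimates. So do the
extensions to H-type groups \cite{Eldredge,HuLi}, to nonisotropic Heisenberg
groups \cite{Zhang}, and to the free step-two group with three generators
\cite{MaoZhang}, as well as the approach by $U$-bounds \cite{HZ}.

Very recently, Baudoin and Yang \cite[Theorem E]{BY} proved the inequality on
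every connected Lie group of polynomial growth, without asymptotics. They
first establish a Li-Yau inequality. From it they derive two-sided Gaussian
bounds and the pointwise estimates $|\nabla\log p_t|\leq C(1+d)$ and
$\partial_t\log p_t\geq c\,d^2-C$ at $t=1$, where $p_t$ is the heat kernel and
$d$ is the Carnot-Carath\'eodory distance to the origin. They conclude with an
$L^1$-Poincar\'e inequality with weight $1+d$. Their theorem is much more
general than \eqref{HQLi}.

The purpose of this paper is to show that, on the Heisenberg group, all these
estimates can be dispensed with. Let $h=p_1$ and $r=\sqrt{x^2+y^2}$. To prove
\eqref{HQLi}, it is enough to control the integral of $|f-m|\,r\,|Zh|$ for
some constant $m$. We do not compare the weight $r|Zh|$ with $h$. We use
instead that $h$ decreases with $|z|$, so that on each half-space $|Zh|$ is
the vertical derivative of $\pm h$. An integration by parts in $z$ then puts
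$rZ$ on $|f-m|$, and $rZ$ differs from a horizontal field of length $2$ by a
term whose average on circles is zero. The remainder only involves the values
of $h$ on the plane $\{z=0\}$. There the integral which defines $h$ does not
oscillate, and an integration by parts in $r$ leaves a term supported in a
compact set.

The general plan, a weighted $L^1$ inequality combined with a local Poincar\'e
inequality, comes from \cite{BBBC,Eldredge} and is also followed in \cite{BY}.
Rotations already play a role in \cite{BBBC}. Integrating by parts against
$|f-m|$ up to a compactly supported error is the method of Lyapunov functions
\cite{BBCG} and of $U$-bounds \cite{HZ}. What is new, as far as we know, is
the use of the vertical monotonicity of $h$ to reduce the problem to the plane
$\{z=0\}$.

Section \ref{se:facts} recalls the formula for the heat kernel, which is the
only fact about $P_t$ that we take from the literature, and proves the three
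properties of $h$ that we need. Section \ref{se:HQLi} contains the proof of
\eqref{HQLi}.

\section{Elementary properties of the heat kernel}
\label{se:facts}

We write $\lag f\rag$ for the integral of $f$ against the Lebesgue measure of
$\R^3$. This measure is left and right invariant for the group law
$$
(x,y,z)\bu(x',y',z')=\Big(x+x',\,y+y',\,z+z'+\frac12(xy'-yx')\Big).
$$
The fields $X$ and $Y$ are left invariant, and the dilations
$\delta_s(x,y,z)=(sx,sy,s^2z)$, $s>0$, are automorphisms. In the cylindrical
coordinates $x=r\cos\theta$, $y=r\sin\theta$, we have
\begin{equation}\label{eq:frame}
  \cos\theta\,X+\sin\theta\,Y=\partial_r
  \quad\text{and}\quad
  -\sin\theta\,X+\cos\theta\,Y=\frac1r\,\partial_\theta+\frac r2\,\partial_z .
\end{equation}
The classical formula of L\'evy \cite{Levy} and Gaveau \cite{Gaveau} states
that
\begin{equation}\label{eq:Pt}
  P_tf(\Bx)=\int_{\He} f(\Bx\bu\delta_{\sqrt t}\,\By)\,h(\By)\,d\By,
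\end{equation}
where $h$ does not depend on $\theta$ and is given by
\begin{equation}\label{eq:h}
  h(r,z)=\frac1{8\pi^2}\int_{\R}e^{i\lambda z}\,\frac{\lambda}{\sinh\lambda}\,
  \exp\Big(-\frac{r^2}4\,\lambda\coth\lambda\Big)\,d\lambda .
\end{equation}
Since $\lambda\coth\lambda\geq1$, the function which multiplies
$e^{i\lambda z}$ is a Schwartz function of $(x,y,\lambda)$. Hence $h$ is a
Schwartz function on $\R^3$. For $f\in\cCP(\He)$, this justifies the
differentiations under the integral sign below, and no integration by parts
produces a term at infinity. We set
$$
h_0(r)=h(r,0).
$$

\begin{lem}[Three properties of the kernel]\label{le:h}
  For every $r\geq0$,
  \begin{enumerate}
  \item[(a)] $h_0(r)>0$ and $h_0'(r)\leq-\frac r2\,h_0(r)$;
  \item[(b)] the function $z\mapsto h(r,z)$ is even, and nonincreasing on
    $[0,\infty)$;
  \item[(c)] $h(r,z)\geq e^{-\pi|z|}\,h_0(r)$ for every $z\in\R$. In
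    particular, $h>0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $z=0$ the integrand in \eqref{eq:h} is positive, and (a) follows from
  $\lambda\coth\lambda\geq1$.

  For $n\geq1$, the Laplace density $\ell_n(z)=\frac{\pi n}2e^{-\pi n|z|}$ has
  Fourier transform
  \begin{equation}\label{eq:phi}
    \phi_n(\lambda)=\frac1{1+\lambda^2/(\pi n)^2}
    =\int_0^\infty e^{-s\lambda^2/(\pi n)^2}\,e^{-s}\,ds .
  \end{equation}
  Euler's expansions $\lambda/\sinh\lambda=\prod_n\phi_n$ and
  $\lambda\coth\lambda=1+2\sum_n(1-\phi_n)$ give
  \begin{equation}\label{eq:product}
    \frac{\lambda}{\sinh\lambda}\,
    \exp\Big(-\frac{r^2}4\,\lambda\coth\lambda\Big)
    =e^{-r^2/4}\prod_{n\geq1}\phi_n\,e^{r^2(\phi_n-1)/2}.
  \end{equation}
  Fix $r$. The partial products are bounded by the integrable function
  $\phi_1$. By expanding the exponentials, we write each of them as a series,
  with nonnegative coefficients, of monomials
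  $\phi_1\phi_{n_1}\cdots\phi_{n_j}$. By dominated convergence, $h(r,\cdot)$
  is thus a pointwise limit of series, with nonnegative coefficients, of
  convolutions
  $$
  q=\ell_1*\ell_{n_1}*\cdots*\ell_{n_j}.
  $$
  It is therefore enough to check (b) and (c) for such a $q$. By
  \eqref{eq:phi}, each $\ell_n$ is a mixture of centered Gaussian densities.
  The same is then true of $q$, which gives (b). Finally, $q=\ell_1*\nu$ for a
  probability measure $\nu$. Integrating
  $\ell_1(z-z')\geq e^{-\pi|z|}\ell_1(-z')$ against $\nu(dz')$ gives
  $q(z)\geq e^{-\pi|z|}q(0)$, which is (c).
\end{proof}

\begin{rmk}[Probabilistic meaning]
  The factorization \eqref{eq:product} goes back to L\'evy \cite{Levy}, see
  also \cite{MW}. It says that the area swept by a planar Brownian path, given
  the endpoint, is a logistic variable plus independent Poisson sums of
  Laplace variables. That this law is a mixture of centered Gaussian laws is
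  classical as well.
\end{rmk}

\section{A proof of the H.-Q. Li inequality}
\label{se:HQLi}

We shall use the slab and the compact cylinder
$$
S=\{|z|\leq1/\pi\}\quad\text{and}\quad K=S\cap\{r\leq2\}.
$$
The following lemma is the main step.

\begin{lem}[Weighted Cheeger type inequality]\label{le:main}
  For every $f\in\cCP(\He)$ and every $m\in\R$,
  $$
  \lag\,|f-m|\,r\,|Zh|\,\rag
  \leq(2+4\pi e)\,\lag\,|\nabla f|\,h\,\rag
  +6\pi h_0(0)\int_K|f-m|\,d\Bx .
  $$
\end{lem}

\begin{proof}
  The function $u=|f-m|$ is locally Lipschitz, and
  $|\nabla u|\leq|\nabla f|$ almost everywhere. Set
  $$
  U(r,z)=\int_0^{2\pi}u\,d\theta
  \quad\text{and}\quad
  G(r,z)=\int_0^{2\pi}|\nabla f|\,d\theta .
  $$
  We apply the two fields \eqref{eq:frame} to $u$ and integrate in $\theta$.
  The term $\partial_\theta u$ disappears, so that almost everywhere
  \begin{equation}\label{eq:U}
    |\partial_rU|\leq G\quad\text{and}\quad r\,|\partial_zU|\leq2G .
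  \end{equation}

  \textbf{Step 1.} We integrate by parts in $z$. Let
  $$
  k(r,z)=\operatorname{sgn}(z)\,\big((1-\pi|z|)_+\,h_0(r)-h(r,z)\big).
  $$
  The second factor vanishes at $z=0$, so $k$ is Lipschitz in $z$. By lemma
  \ref{le:h}(c) we have $0\leq(1-\pi|z|)_+h_0\leq e^{-\pi|z|}h_0\leq h$, and
  hence $|k|\leq h$. By lemma \ref{le:h}(b),
  $$
  \partial_zk=|Zh|-\pi h_0\ind_S
  $$
  almost everywhere. Now \eqref{eq:U} gives, for almost every $r$,
  $$
  \int_\R r\,U\,\partial_zk\,dz=-\int_\R r\,\partial_zU\,k\,dz
  \leq2\int_\R G\,h\,dz .
  $$
  Integrating against $r\,dr$, we obtain
  \begin{equation}\label{eq:step1}
    \lag\,u\,r\,|Zh|\,\rag
    \leq2\,\lag\,|\nabla f|\,h\,\rag+\pi\int_Su\,r\,h_0\,d\Bx .
  \end{equation}

  \textbf{Step 2.} We integrate by parts in $r$. Let
  $\psi(r)=r\min(r,2)\,h_0(r)$, so that $0\leq\psi\leq2rh_0$. By lemma
  \ref{le:h}(a), we have $-\psi'\geq(r^2-2)h_0\geq\frac12r^2h_0$ for $r>2$,
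  and $-\psi'\geq-2rh_0$ for $r<2$. In both cases,
  $$
  r^2h_0\leq-2\psi'+6\,r\,h_0\,\ind_{\{r<2\}} .
  $$
  We multiply by $U$ and integrate. Since $\psi(0)=0$ and $h_0\leq h_0(0)$,
  the first bound in \eqref{eq:U} gives, for almost every $z$,
  \begin{align*}
    \int_0^\infty U\,r^2h_0\,dr
    &\leq2\int_0^\infty\partial_rU\,\psi\,dr+6\int_0^2U\,h_0\,r\,dr\\
    &\leq4\int_0^\infty G\,h_0\,r\,dr+6h_0(0)\int_0^2U\,r\,dr .
  \end{align*}
  On $S$ we have $h_0\leq e\,h$, by lemma \ref{le:h}(c). Integrating over
  $|z|\leq1/\pi$, we thus get
  $$
  \int_Su\,r\,h_0\,d\Bx
  \leq4e\,\lag\,|\nabla f|\,h\,\rag+6h_0(0)\int_Ku\,d\Bx .
  $$
  Inserting this in \eqref{eq:step1} proves the lemma.
\end{proof}

For the integral over $K$, a weak form of the local Poincar\'e inequality is
enough. We prove it by the translation argument of Varopoulos
\cite{Varopoulos}.

\begin{lem}[Local Poincar\'e inequality]\label{le:local}
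  There is a finite constant $C_K$ such that, for every $f\in\cCP(\He)$, if
  $m$ is the mean of $f$ on $K$ for the Lebesgue measure, then
  $$
  \int_K|f-m|\,d\Bx\leq C_K\,\lag\,|\nabla f|\,h\,\rag .
  $$
\end{lem}

\begin{proof}
  Every $\By=(a,b,c)$ is a product of five horizontal elements:
  $$
  \By=(a,b,0)\bu(1,0,0)\bu(0,c,0)\bu(-1,0,0)\bu(0,-c,0).
  $$
  Right multiplication by $(s\alpha,s\beta,0)$ is the flow of
  $\alpha X+\beta Y$ at time $s$. Following the five corresponding flows in
  turn, each for a unit time, defines a path $\gamma_\By:[0,5]\to\He$ from $0$
  to $\By$. For $\By$ in the compact set $K^{-1}\bu K$, the speeds
  $\sqrt{\alpha^2+\beta^2}$ are bounded by a constant $M$, and all the sets
  $K\bu\gamma_\By(s)$ lie in one compact set $K'$. By right invariance of the
  measure,
  $$
  \int_K|f(\Bx\bu\By)-f(\Bx)|\,d\Bx
  \leq M\int_0^5\!\!\int_K|\nabla f|(\Bx\bu\gamma_\By(s))\,d\Bx\,ds
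  \leq5M\int_{K'}|\nabla f|\,d\Bx .
  $$
  By left invariance,
  $$
  |K|\int_K|f-m|\,d\Bx
  \leq\int_K\!\int_K|f(\Bx')-f(\Bx)|\,d\Bx'\,d\Bx
  \leq\int_{K^{-1}\bu K}\int_K|f(\Bx\bu\By)-f(\Bx)|\,d\Bx\,d\By .
  $$
  The lemma follows, since $h$ is continuous and positive, and so has a
  positive minimum on $K'$.
\end{proof}

\begin{thm}[H.-Q. Li inequality]\label{th:HQLi}
  For every $f\in\cCP(\He)$, every $t\geq0$ and every $\Bx\in\He$,
  $$
  |\nabla P_tf|(\Bx)\leq C_1\,P_t(|\nabla f|)(\Bx),
  \quad\text{with}\quad C_1=3+4\pi e+6\pi h_0(0)\,C_K .
  $$
\end{thm}

\begin{proof}
  The case $t=0$ is trivial. For $t>0$, the function
  $g(\By)=f(\Bx\bu\delta_{\sqrt t}\,\By)$ belongs to $\cCP(\He)$, and
  \eqref{eq:Pt} gives $\nabla P_1g(0)=\sqrt t\,\nabla P_tf(\Bx)$ and
  $P_1(|\nabla g|)(0)=\sqrt t\,P_t(|\nabla f|)(\Bx)$. We may therefore take
  $t=1$ and $\Bx=0$. Differentiating \eqref{eq:Pt} at the origin, we find
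  $$
  XP_1f(0)=\lag\,(Xf+yZf)\,h\,\rag
  \quad\text{and}\quad
  YP_1f(0)=\lag\,(Yf-xZf)\,h\,\rag .
  $$
  Let $m$ be the mean of $f$ on $K$. We write $Zf=Z(f-m)$ and integrate by
  parts in $z$. Since the vector $(y,-x)$ has length $r$, this yields
  $$
  |\nabla P_1f|(0)\leq\lag\,|\nabla f|\,h\,\rag+\lag\,|f-m|\,r\,|Zh|\,\rag .
  $$
  By lemmas \ref{le:main} and \ref{le:local}, the right hand side is at most
  $C_1\lag\,|\nabla f|\,h\,\rag=C_1P_1(|\nabla f|)(0)$.
\end{proof}

\begin{rmk}[Constants]
  The constant of theorem \ref{th:HQLi} is effective but large. The argument
  says nothing about the optimal constant, for which the value $\sqrt2$ is
  conjectured in \cite{BBBC}.
\end{rmk}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux and A. Guillin, \emph{A simple
    proof of the Poincar\'e inequality for a large class of probability
    measures including the log-concave case}, Electron. Commun. Probab. 13
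  (2008), 60--66.

\bibitem{BBBC} D. Bakry, F. Baudoin, M. Bonnefont and D. Chafa\"\i, \emph{On
    gradient bounds for the heat kernel on the Heisenberg group}, J. Funct.
  Anal. 255 (2008), 1905--1938; arXiv:0710.3139.

\bibitem{BY} F. Baudoin and G. Yang, \emph{Li-Yau inequalities on Dirichlet
    spaces}, arXiv:2612.09973 (2026).

\bibitem{BGG} R. Beals, B. Gaveau and P. C. Greiner, \emph{Hamilton-Jacobi
    theory and the heat kernel on Heisenberg groups}, J. Math. Pures Appl. 79
  (2000), 633--689.

\bibitem{DM} B. K. Driver and T. Melcher, \emph{Hypoelliptic heat kernel
    inequalities on the Heisenberg group}, J. Funct. Anal. 221 (2005),
  340--365.

\bibitem{Eldredge} N. Eldredge, \emph{Gradient estimates for the subelliptic
    heat kernel on H-type groups}, J. Funct. Anal. 258 (2010), 504--533;
  arXiv:0904.1781.

\bibitem{Gaveau} B. Gaveau, \emph{Principe de moindre action, propagation de
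    la chaleur et estim\'ees sous elliptiques sur certains groupes
    nilpotents}, Acta Math. 139 (1977), 95--153.

\bibitem{HZ} W. Hebisch and B. Zegarli\'nski, \emph{Coercive inequalities on
    metric measure spaces}, J. Funct. Anal. 258 (2010), 814--851.

\bibitem{HuLi} J.-Q. Hu and H.-Q. Li, \emph{Gradient estimates for the heat
    semigroup on H-type groups}, Potential Anal. 33 (2010), 355--386.

\bibitem{Levy} P. L\'evy, \emph{Wiener's random function, and other Laplacian
    random functions}, Proc. Second Berkeley Symp. Math. Statist. Probab.,
  University of California Press, 1951, 171--187.

\bibitem{Li} H.-Q. Li, \emph{Estimation optimale du gradient du semi-groupe de
    la chaleur sur le groupe de Heisenberg}, J. Funct. Anal. 236 (2006),
  369--394.

\bibitem{MW} S. J. A. Malham and A. Wiese, \emph{Efficient almost-exact L\'evy
    area sampling}, arXiv:1107.0151.

\bibitem{MaoZhang} S.-C. Mao and Y. Zhang, \emph{On gradient estimates of the
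    heat semigroups on step-two Carnot groups}, arXiv:2405.08605.

\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities,
    gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math.
  58 (2005), 923--940.

\bibitem{Varopoulos} N. Th. Varopoulos, \emph{Fonctions harmoniques sur les
    groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I Math. 304 (1987),
  519--521.

\bibitem{Zhang} Y. Zhang, \emph{A note on gradient estimates for the heat
    semigroup on nonisotropic Heisenberg groups}, arXiv:2109.12590.

\end{thebibliography}
}

\end{document}
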